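\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newenvironment{note}{\refstepcounter{equation}%
  \begin{list}{}{\setlength{\leftmargin}{3em}\setlength{\labelwidth}{2.5em}}%
  \item[\textbf{(\theequation)}]}{\end{list}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\two}{\widetilde{2}}

\title{The differential $d_4(h_6^3)$ and the quaternion group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

Write $\A$ for the mod $2$ Steenrod algebra and $\Ext^{s,t}$ for
$\Ext_\A^{s,t}(\F_2,\F_2)$. These groups are the $E_2$ term of the Adams
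spectral sequence (ASS) converging to the $2$-primary stable stems $\pi_*^S$.

The classes $h_i\in\Ext^{1,2^i}$ survive for $i\le3$, and
$d_2(h_i)=h_0h_{i-1}^2\neq0$ for $i\ge4$ \cite{Adams}. The squares $h_i^2$
survive exactly for $i\le6$ \cite{MT,BJM84,LWX,HHR}. The cubes $h_i^3$ survive
for $i\le4$ \cite{BMT}. The later cubes support differentials involving the
generators $g_i$ of $\Ext^{4,3\cdot2^{i+2}}\cong\F_2$. W.-H.~Lin \cite{Lin98}
treated $h_7^3$. The cube $h_5^3$ was treated in Kan's thesis (see the account
in \cite{Wu}) and in \cite{IWX}, and $h_6^3$ by Wu \cite{Wu}. Burklund and Xu
\cite{BX} then proved $d_4(h_i^3)=h_0^3g_{i-2}\ne0$ for all $i\ge6$.

We give a short proof of Wu's theorem.

\begin{thm}\label{thm:main}
The class $h_6^3$ survives to $E_4$ in the ASS, and $d_4(h_6^3)=h_0^3g_4$.
The target is non-zero, both in $\Ext^{7,195}$ and in $E_4^{7,195}$.
\end{thm}

Like the earlier proofs, ours turns on the product of the Kervaire classes
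$\theta_5$ and $\theta_6$. Wu, following Kan, finds this product through the
Kahn--Priddy theorem, stunted projective spaces and several hundred algebraic
differentials. Burklund and Xu find its Adams--Novikov counterpart by computing
with cobar cocycles. They then carry it to the ASS using both motivic and
synthetic spectra and a study of the nearby Cartan--Eilenberg spectral sequence.

We take from \cite{BX} the idea of computing the product over $BP$, and we
replace the calculations by three arguments. The product is read off, through
Witt vectors, from the relation $\alpha_1\alpha_2=4e$ in the integral cohomology
of the quaternion group. The error made in passing to the ASS is annihilated by
$h_0$ for a formal reason, so it need not be computed. Finally $h_0^3g_4$ is
detected on a quotient of the dual Steenrod algebra, where only two classes could
kill it. No group $\Ext^{s,t}$ with $s\ge6$ is determined or quoted, and the
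existence of $\theta_6$ is not used.

Some of the tools have well-known precedents. Detecting Kervaire classes on a
finite group of automorphisms of a formal group goes back to Ravenel
\cite{Rav78}. The connection between $g_1$ and the periodicity class of the
quaternion group is familiar from topological modular forms. Section~\ref{se:square}
adapts the quadratic construction of Barratt, Jones and Mahowald \cite{BJM83},
which is also used in \cite{Wu} and, synthetically, in \cite{BX}.

We quote two computational facts about the sphere, both also used in \cite{Wu}.

\begin{note}\label{eq:theta5}
There is an element of order $2$ in $\pi_{62}^S$ detected by $h_5^2$
\cite{BJM84,Xu}.
\end{note}

\begin{note}\label{eq:Ext}
The description of $\Ext^{s,*}$ for $s\le5$ in \cite{Lin08,Chen} gives the following.
\begin{enumerate}
\item[(a)] $\Ext^{s,t}=0$ for $(s,t)=(3,128)$, $(4,128)$, $(4,129)$, $(5,33)$,
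$(5,65)$, $(5,129)$.
\item[(b)] For $j=5,6$, the group $\Ext^{3,2^{j+1}+1}$ is generated by
$h_0h_j^2\ne0$. The group $\Ext^{4,2^{j+1}+2}$ is generated by $h_0^2h_j^2$
and, when $j=6$, a class $D_3(1)$ with $h_0D_3(1)=0$.
\item[(c)] $\Ext^{4,192}$ is generated by $g_4$, $\Ext^{4,193}$ by $h_0h_6^3$,
and $\Ext^{5,194}$ by $h_0^2h_6^3$ and $h_1g_4$.
\end{enumerate}
\end{note}

Theorem~\ref{thm:main} splits into two statements.

\begin{thm}\label{thm:diff}
The class $h_6^3$ survives to $E_4$, and $d_4(h_6^3)$ is represented by $h_0^3g_4$.
\end{thm}

\begin{prop}\label{thm:nonzero}
The class $h_0^3g_4\in\Ext^{7,195}$ is not a multiple of $h_1$. In particular it
is non-zero.
\end{prop}

Section~\ref{se:outline} deduces Theorem~\ref{thm:diff} from three auxiliary
results. These are proved in Sections~\ref{se:Ext}, \ref{se:Q} and~\ref{se:square}.
Proposition~\ref{thm:nonzero} is proved at the end of Section~\ref{se:Q}.

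\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to see that $h_0^3g_4$ is not hit by a $d_2$ or a $d_3$. The possible
sources are listed in \eqref{eq:Ext}(c). By Theorem~\ref{thm:diff},
$d_2(h_0^2h_6^3)=0$ and $d_3(h_0h_6^3)=0$. The only other boundary is
$d_2(h_1g_4)=h_1d_2(g_4)$, which differs from $h_0^3g_4$ by
Proposition~\ref{thm:nonzero}.
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:diff}}\label{se:outline}

All spectra are localized at $2$. We keep track of Adams filtration with
Pstr\k{a}gowski's $H\F_2$-synthetic spectra \cite{Pst}. Let $\nu$ be the synthetic
analogue functor, which is symmetric monoidal. Put $\Sp=\nu S^0$ and
$\Sp^{n,a}=\Sigma^{-a}\nu S^{n+a}$, so that $\pi_{n,a}$ is indexed by stem and
filtration. We use the following standard facts; see \cite{Pst},
\cite[\S9 and Appendix A]{BHS} and \cite[Appendix C]{BHS2}.

\begin{note}\label{eq:syn}
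\begin{enumerate}
\item[(a)] There is a class $\lambda\in\pi_{0,-1}\Sp$ with
$\pi_{n,a}(\Sp/\lambda)=\Ext^{a,n+a}$, and inverting $\lambda$ recovers
$\pi_*^S$. An element of Adams filtration $a$ lifts to $\pi_{*,a}\Sp$, and the
reduction of the lift mod $\lambda$ detects it. In particular $2=\lambda\two$,
where $\two\in\pi_{0,1}\Sp$ reduces to $h_0$.
\item[(b)] The $\Sp/\lambda^r$ form a tower of $E_\infty$ rings. Let
$\delta\colon\pi_{n,a}(\Sp/\lambda)\to\pi_{n-1,a+2}\Sp$ be the boundary map. Its
reduction $\delta_3$ mod $\lambda^3$ is the boundary map of
$\Sp/\lambda^4\to\Sp/\lambda$. Hence $\delta_3$ is linear over
$\pi_{*,*}(\Sp/\lambda^4)$, and $x$ lifts to $\Sp/\lambda^4$ if $\delta_3x=0$.
\item[(c)] The $\lambda$-Bockstein spectral sequence is the ASS. In particular,
suppose that $\delta_3x=\lambda^2y$, where $\lambda^2$ is the map
$\pi_{*,*}(\Sp/\lambda)\to\pi_{*,*-2}(\Sp/\lambda^3)$. Then $x$ survives to $E_4$
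and $d_4x$ is represented by $y$.
\end{enumerate}
\end{note}

In Section~\ref{se:square} we will derive the following from \eqref{eq:theta5}.

\begin{prop}\label{thm:square}
\textup{(1)} $\delta(h_6)=\two\theta$ for some lift $\theta\in\pi_{62,2}\Sp$ of $h_5^2$.

\textup{(2)} The class $h_6^2$ lifts to $\pi_{126,2}(\Sp/\lambda^4)$.
\end{prop}

To compute the product of these lifts we resolve $\Sp/\lambda^r$ by $\nu BP$.
Let $C$ be the cosimplicial ring $C^s=\pi_*(BP^{\wedge(s+1)})$. Let $I\subset C$
be the ideal $(2,v_1,v_2,\dots)$, with $I^k=C$ for $k\le0$. Write the dual
Steenrod algebra as $\A_*=\F_2[\zeta_1,\zeta_2,\dots]$, with
$\Delta\zeta_n=\sum_i\zeta_i\otimes\zeta_{n-i}^{2^i}$. Then $C/I$ is the cobar
construction on the sub-Hopf algebra $P=\F_2[t_1,t_2,\dots]$, where
$t_n=\zeta_n^2$. The squaring isomorphism $\A_*\cong P$ and the inclusion
$P\subset\A_*$ give, respectively,
\begin{equation}\label{eq:iota}
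H^{s,2t}(C/I)\cong\Ext^{s,t}
\qquad\text{and}\qquad
\iota\colon H^{s,t}(C/I)\longrightarrow\Ext^{s,t}.
\end{equation}

The ASS of $BP^{\wedge(s+1)}$ collapses, and its filtration is the $I$-adic one.
So $\pi_{*,k}\nu(BP^{\wedge(s+1)})=I^kC^s$, with $\lambda$ acting as the inclusion
and $\two$ as multiplication by $2$. The $\nu BP$-based Adams spectral sequence
of the ring $\Sp/\lambda^r$, which is studied in \cite{BJMa}, is therefore a
multiplicative spectral sequence
\begin{equation}\label{eq:ss}
\begin{gathered}
E_2^{s,k,t}(r)=H^{s,t}(I^k/I^{k+r})\Longrightarrow\pi_{t-s,\,s+k}(\Sp/\lambda^r),\\
d_m\colon E_m^{s,k,t}(r)\longrightarrow E_m^{s+m,\,k-m+1,\,t+m-1}(r).
\end{gathered}
\end{equation}
We call $s$ the $BP$-filtration. The $s$-th stage of the tower is
$\Sigma^{-s}\nu((BP/S^0)^{\wedge s})/\lambda^r$, whose homotopy vanishes in stems
below $s$. Thus the filtration is finite in each stem. Clearly
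\begin{equation}\label{eq:vanish}
E_2^{s,k,t}(r)=0\qquad\text{if $t$ is odd or $k\le-r$.}
\end{equation}
For $r=1$, \eqref{eq:ss} is the Cartan--Eilenberg spectral sequence of
$P\subset\A_*$ \cite{BJMa}. Its row $k=0$ consists of permanent cycles, and the
edge homomorphism is $\iota$.

We need two algebraic results, proved in Sections~\ref{se:Ext} and~\ref{se:Q}
respectively.

\begin{lemm}\label{thm:odd}
If $y\in H^{s,t}(C/I)$ and $t\equiv2\pmod4$, then $h_0\,\iota(y)=0$.
\end{lemm}

\begin{prop}\label{thm:algprod}
There are classes $\vartheta_j\in H^{2,2^{j+1}}(C/I^3)$ for $j=5,6$, and a class
$\gamma\in H^{4,192}(C/I)$, such that
\[
\iota(\vartheta_j\bmod I)=h_j^2,\qquad \iota(\gamma)=g_4,\qquad
\vartheta_5\vartheta_6=4\gamma .
\]
Here $4\gamma$ is the image of $\gamma$ under the chain map $4\colon C/I\to C/I^3$.
\end{prop}

Granting these, we can evaluate the product.

\begin{thm}\label{thm:prod}
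For $j=5,6$ let $\theta_j\in\pi_{2^{j+1}-2,\,2}(\Sp/\lambda^3)$ be any lift of
$h_j^2$. Then $\two\,\theta_5\theta_6=\lambda^2h_0^3g_4$.
\end{thm}

\begin{proof}
Filter $\Sp/\lambda^3$ by powers of $\lambda$. By \eqref{eq:Ext}(b), any other
lift of $h_j^2$ differs from $\theta_j$ by a combination of
$\lambda\two\theta_j=2\theta_j$ and, for $j=6$, $\lambda^2D_3(1)$. The latter is
killed by $\two$. So a change of lifts multiplies $\two\,\theta_5\theta_6$ by an
odd integer. Since $\lambda^2h_0^3g_4$ is killed by $2$, it is enough to treat
one pair of lifts.

Consider $\vartheta_j\in E_2^{2,0,2^{j+1}}(3)$. By \eqref{eq:vanish}, it can
support only a $d_3$. The target group is
\[
H^{5,2^{j+1}+2}(C/I)\cong\Ext^{5,2^j+1},
\]
which is zero by \eqref{eq:Ext}(a). So $\vartheta_j$ detects an element
$\theta_j$, and $\theta_j$ reduces mod $\lambda$ to
$\iota(\vartheta_j\bmod I)=h_j^2$.

The product $\theta_5\theta_6$ has $BP$-filtration at least $4$ and is
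represented by $4\gamma\in E_2^{4,0,192}(3)$. The same holds for
$\lambda^2h_0^2g_4$, because $\lambda^2\two^{\,2}\colon\Sp/\lambda\to\Sp/\lambda^3$
induces the chain map $4$. Their difference therefore has $BP$-filtration at
least $5$. By \eqref{eq:vanish}, the only group that can contribute in that range is
\[
E_2^{6,-2,194}(3)=H^{6,194}(C/I),
\]
and $\lambda^2$ maps $E_2^{6,0,194}(1)$ isomorphically onto it. Hence
\[
\theta_5\theta_6=\lambda^2\bigl(h_0^2g_4+\iota(y)\bigr)
\qquad\text{for some }y\in H^{6,194}(C/I).
\]
Multiply by $\two$. Since $194\equiv2\pmod4$, Lemma~\ref{thm:odd} removes the
second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Let $\theta_5$ and $\theta_6$ be the reductions mod $\lambda^3$ of the lifts in
Proposition~\ref{thm:square}. By \eqref{eq:syn}(b) and Theorem~\ref{thm:prod},
\[
\delta_3(h_6\cdot h_6^2)=\delta_3(h_6)\,\theta_6=\two\,\theta_5\theta_6
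=\lambda^2h_0^3g_4 .
\]
Now apply \eqref{eq:syn}(c).
\end{proof}

\section{Calculations in some $\Ext$ groups}\label{se:Ext}

We first prove Lemma~\ref{thm:odd}. It is a filtered form of the familiar fact
that the Adams operation $\psi^{-1}$ acts trivially on the Adams--Novikov $E_2$ term.

\begin{proof}[Proof of Lemma~\ref{thm:odd}]
The ring $C^s$ classifies strings $F_0\to\dots\to F_s$ of strict isomorphisms of
$2$-typical formal group laws. Put $F^-(X,Y)=-F(-X,-Y)$ and $f^-(X)=-f(-X)$. This
functor induces the automorphism $\psi$ of $C$ that is $(-1)^{t/2}$ in degree $t$.
The series $-[-1]_F(X)$ is a natural strict isomorphism $F\to F^-$. Let
$K_i\colon C^{s+1}\to C^s$ classify the string
\[
F_0\to\dots\to F_i\to F_i^-\to\dots\to F_s^- .
\]
Then $K=\sum(-1)^iK_i$ is the usual homotopy attached to a natural
transformation, so $dK+Kd=\psi-1$. The identity transformation of the identity
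functor gives in the same way a map $K'$ with $dK'+K'd=0$.

Both $K$ and $K'$ are linear over $BP_*$, acting through $F_0$. They agree mod
$I$: there the laws are additive in characteristic $2$, so that $f^-=f$ and
$-[-1]_F(X)=X$. Hence $L=K-K'$ carries $I^k$ into $I^{k+1}$ for all $k\ge0$.

Represent $y$ by $c\in C^s$ with $dc\in I$. As $t\equiv2\pmod 4$, we get
$-2c=d(Lc)+L(dc)$, with $Lc\in I$ and $L(dc)\in I^2$. So $2y=0$ in
$H^{s,t}(I/I^2)=E_2^{s,1,t}(1)$, and $h_0\iota(y)$ has $BP$-filtration greater
than $s$. By \eqref{eq:vanish} it is zero.
\end{proof}

For a Hopf algebra $\mathcal H$, let $H^*(\mathcal H)$ be the cohomology of its
cobar complex. Consider the quotient Hopf algebra
\[
B=\A_*/(\zeta_1^2,\zeta_3^2,\zeta_5^2,\dots).
\]
The map $\Ext^{*,*}\to H^*(B)$ kills $h_1$ and sends $h_0$ to $q_1=[\zeta_1]$.
Since $\zeta_2$ is primitive in $B$, we also have classes $a_i=[\zeta_2^{2^i}]$.

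\begin{prop}\label{thm:B}
$q_1^3a_4^4\ne0$ in $H^{7,195}(B)$.
\end{prop}

\begin{proof}
We use the May spectral sequence \cite[\S3.2]{Rav86}, giving $\zeta_n^{2^i}$
filtration $n$ for $n$ odd and $n-1$ for $n$ even. The $E_1$ term is polynomial
on the classes $R_{ij}=[\zeta_{j-i}^{2^i}]$ with $i=0$ or $j-i$ even, and
$d_1R_{ij}=\sum_kR_{ik}R_{kj}$. All generators have odd filtration, so $E_2=E_3$.
We name the generators as follows, and assign them weights:
\[
\begin{array}{c|cccc}
\text{generator}&q_n=R_{0,n}\ (n\text{ odd})&a_i=R_{i,i+2}&b_i=R_{i,i+4}&c_i=R_{i,i+6}\\\hline
\text{weight}&(2^n-2)/3&2^i&5\cdot2^i&21\cdot2^i
\end{array}
\]
In general the weight is one third of the internal degree minus one third of the
number of $q$'s. The Hopf algebra $B$ has a second grading that counts the
factors $\zeta_n$ with $n$ odd, so differentials preserve the number of $q$'s.
A class that hits $q_1^3a_4^4$ is thus a sum of monomials of weight $64$, each
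with three $q$'s and three other factors.

\emph{The possible sources.} Such monomials involve only the $R_{ij}$ with both
indices in $\{0,2,4,6\}$ or both in $\{0,1,3,5,7\}$. These generate a subcomplex
isomorphic to $X_3\otimes X_4$, where $X_n=\F_2[R_{ij}:0\le i<j\le n]$ is the
standard retract of May's $E_1$ term for $\A$. By May's calculation
(\cite[Theorem 1.2]{Tan}; see also \cite{WLin}), the homology of $X_n$ for
$n\le4$ is generated by the classes
\[
R_{i,i+1},\qquad R_{ij}^2,\qquad R_{i,i+2}R_{i+1,i+3}+R_{i,i+3}R_{i+1,i+2}.
\]
(We need this only below the $70$-stem.) In our notation the generators of weight
at most $64$ are these:
\begin{itemize}
\item $q_1$, $q_3^2$, $q_5^2$ and $m=q_3b_1+q_5a_1$, of weights $0,4,20,12$;
\item $a_0,\dots,a_5$;
\item $b_0^2$, $b_1^2$, $b_0b_2+c_0a_2$, $b_2^2$, $c_0^2$ and $b_1b_3+c_1a_3$, of
weights $10,20,25,40,42,50$.
\end{itemize}
We sort their products by the factor that contains the three $q$'s.
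\[
\begin{array}{c|c|l}
\text{factor}&\text{length and weight of cofactor}&\text{cofactors}\\\hline
q_1^3&3,\ 64&a_4^2a_5\\
q_1q_3^2&3,\ 60&\text{none}\\
q_1q_5^2&3,\ 44&a_2a_3a_5,\ \ a_1c_0^2,\ \ a_2b_2^2\\
mq_1^2&2,\ 52&\text{none}\\
mq_3^2&2,\ 48&a_4a_5\\
mq_5^2&2,\ 32&a_4^2\\
m^2q_1&1,\ 40&\text{none}\\
m^3&0,\ 28&\text{none}
\end{array}
\]
Three of the six products vanish, since $a_3a_5=d_1b_3$, $q_1a_1=d_1q_3$ and
$ma_5=d_1(q_3c_1+q_7a_1)$. The product $q_1^3a_4^2a_5$ is a permanent cycle.
This leaves
\[
X=q_1q_5^2a_2b_2^2\qquad\text{and}\qquad Y=mq_5^2a_4^2 .
\]

\emph{Their differentials.} As in the May spectral sequence for $\A$, the
differential $d_3(R_{ij}^2)$ is the leading part of $Sq^1(d_1R_{ij})$, evaluated
by the Cartan formula \cite{Nak}, \cite[\S3.2]{Rav86}. We have $d_1b_2=a_2a_4$ and
$d_1q_5=q_1b_1+q_3a_3$, and $Sq^0q_n=0$ in $B$. Therefore
\[
d_3(b_2^2)=a_2^2a_5+a_3a_4^2,\qquad d_3(q_5^2)=q_3^2a_4 .
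\]
In the second formula the term $q_1^2b_2$ is dropped because it has lower
filtration. It follows that
\[
d_3X=q_1a_2\bigl(q_3^2a_4b_2^2+q_5^2a_2^2a_5+q_5^2a_3a_4^2\bigr),\qquad
d_3Y=a_4^2\bigl(mq_3^2a_4+q_5^2\,d_3m\bigr).
\]
Define ring maps $p_0,p_1,p_2\colon E_1\to\F_2$ by sending the following
generators to $1$ and all others to $0$:
\[
p_0:\ q_1,a_4;\qquad p_1:\ q_1,q_5,a_2,a_5,c_1;\qquad p_2:\ q_3,b_1,a_4 .
\]
The only products $R_{ik}R_{kj}$ with a non-zero value are $q_1c_1$ and $q_5a_5$,
under $p_1$, and these cancel in $d_1q_7$. So each $p_i$ kills the image of $d_1$
and is defined on $E_3$. The values of $(p_0,p_1,p_2)$ on $q_1^3a_4^4$, $d_3X$ and
$d_3Y$ are $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. These three classes are therefore
linearly independent in $E_3$.

Thus $q_1^3a_4^4$ is non-zero in $E_4$. On that page the possible sources are
spanned by the permanent cycle $q_1^3a_4^2a_5$, so nothing can hit it later.
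\end{proof}

\section{Proofs of Propositions~\ref{thm:algprod} and~\ref{thm:nonzero}}\label{se:Q}

Let $W_r$ denote the $2$-typical Witt vectors of length $r$. For a commutative
Hopf algebra $\mathcal H$ over $\F_2$, let $H^*(\mathcal H;W_r)$ be the cohomology
ring of the cosimplicial ring $W_r(\mathcal H^{\otimes\bullet})$. Thus
$H^*(\mathcal H;W_1)=H^*(\mathcal H)$. The exact sequences
\[
0\longrightarrow W_{r-i}\xrightarrow{\ V^i\ }W_r\longrightarrow W_i\longrightarrow0
\]
give long exact sequences in cohomology. Let
$\beta\colon H^1(\mathcal H)\to H^2(\mathcal H;W_3)$ be the boundary map for
$r=4$, $i=1$. If $x$ is primitive, then $\beta[x]$ reduces to $[x]^2$ in
$H^2(\mathcal H)$, because $(a,0)+(b,0)=(a+b,ab)$ in $W_2$.

When $\mathcal H$ is graded or bigraded, we say that $(r_0,r_1,\dots)$ has degree
$d$ if each $r_i$ has degree $2^id$. Then $V$ halves degrees, and the exact
sequences restrict to homogeneous parts. All classes below are homogeneous.

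We use three Hopf algebras:
\[
U=\F_2[x,y,z]\ \longrightarrow\ \Gamma=U/(y+x^2)\ \longrightarrow\ Z=\Gamma/(x)=\F_2[z].
\]
Here $x$ and $y$ are primitive, and $\Delta z=z\otimes1+x\otimes y+1\otimes z$.
Give $x,y,z\in U$ the bidegrees $(1,0)$, $(0,1)$, $(1,1)$, and give
$x,z\in\Gamma$ the degrees $1,3$. Put $x_i=[x^{2^i}]$, $y_i=[y^{2^i}]$ and
$z_i=[z^{2^i}]$, so that $H^*(Z)=\F_2[z_0,z_1,\dots]$. The Cartan--Eilenberg
spectral sequences for the central quotient $Z$ have
\begin{equation}\label{eq:CE}
\begin{aligned}
E_2&=\F_2[x_i,y_i,z_i],& d_2z_i&=x_iy_i&&\text{for }U,\\
E_2&=\F_2[x_i,z_i],& d_2z_i&=x_ix_{i+1}&&\text{for }\Gamma.
\end{aligned}
\end{equation}

The group of $\F_4$-points of $\Gamma$ is $\F_4\times\F_4$, with product
$(a,c)(a',c')=(a+a',\,c+c'+aa'^2)$. The subset
\[
Q=\{(a,c):c+c^2=a^3\}
\]
is a subgroup of order $8$. Since $(a,c)^2=(0,a^3)$, it has six elements of order
$4$, so it is the quaternion group. Evaluation on $Q$ gives ring maps from
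$H^*(U;W_r)$ and $H^*(\Gamma;W_r)$ to $H^*(Q;W_r(\F_4))$, compatible with $V$ and
$\beta$. We write them as $w\mapsto w|_Q$.

Let $\omega$ be a primitive cube root of unity in $\F_4$, and also its
Teichm\"uller lift. Define a basis $\chi_1,\chi_2$ of $\mathrm{Hom}(Q,\F_2)$ by
$a=\omega\chi_1+\omega^2\chi_2$. Let $\alpha_1,\alpha_2\in H^2(Q;\Z)$ be the
Bocksteins of $\chi_1,\chi_2$. We recall from \cite[\S13]{Ati}:

\begin{note}\label{eq:Q}
$H^5(Q;\Z)=0$, and $H^4(Q;\Z)=\Z/8$ is generated by the second Chern class $e$ of
the representation $Q\subset SU(2)$. Moreover $\alpha_1^2=\alpha_2^2=0$ and
$\alpha_1\alpha_2=4e$.
\end{note}

Hence $H^4(Q;W_r(\F_4))=W_r(\F_4)\,e$ for $r\le3$, and $V$ is injective between
these groups. On the centre $\{(0,0),(0,1)\}$ of $Q$, each $z_i$ restricts to the
generator $u$ of $H^1(\Z/2;\F_2)$, and $e$ restricts to $u^4$. So we have:

\begin{note}\label{eq:centre}
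A class $w$ in $H^4(U)$ or $H^4(\Gamma)$ has $w|_Q=0$ if and only if its image in
$H^4(Z)$ vanishes when every $z_i$ is set equal to $u$.
\end{note}

\begin{lemm}\label{thm:Witt}
In $H^4(\Gamma;W_3)$ we have $\beta x_0\cdot\beta y_0=V^2\gamma_0$, where
$\gamma_0\in H^{4,24}(\Gamma)$ maps to $z_1^4\in H^4(Z)$.
\end{lemm}

\begin{proof}
On $Q$ we have $x_0=\omega\chi_1+\omega^2\chi_2$ and
$y_0=\omega^2\chi_1+\omega\chi_2$. In the Witt vectors of $\F_4$ we have
$2\omega=V(\omega^2)$ and $2\omega^2=V(\omega)$. So \eqref{eq:Q} gives
\begin{equation}\label{eq:4e}
(\beta x_0\cdot\beta y_0)|_Q
=(\omega^2\alpha_1+\omega\alpha_2)(\omega\alpha_1+\omega^2\alpha_2)
=(\omega+\omega^2)\alpha_1\alpha_2=4e .
\end{equation}
This class is non-zero with coefficients in $W_3(\F_4)$, and zero with
coefficients in $W_2(\F_4)$.

We first work over $U$. The product reduces to $x_0^2y_0^2=0$ in $H^4(U)$. Its
image in $H^4(U;W_2)$ is therefore $Vw$, with $w\in H^4(U)$ of bidegree $(4,4)$.
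By \eqref{eq:4e} and the injectivity of $V$, we have $w|_Q=0$.

The elements $x_iy_i$ form a regular sequence, so the first spectral sequence in
\eqref{eq:CE} has
\[
E_3=\F_2[x_i,y_i]/(x_iy_i)\otimes\F_2[z_i^2].
\]
In cohomological degree $4$ and bidegree $(4,4)$, this is spanned by $z_0^4$,
$x_0^2x_1y_2$ and $x_2y_0^2y_1$. By \eqref{eq:centre}, $w$ is a combination of the
last two. Both map to zero in $H^4(\Gamma)$, where $x_0x_1=0$ and
$y_0y_1=x_1x_2=0$.

Thus $\beta x_0\cdot\beta y_0$ vanishes in $H^4(\Gamma;W_2)$, and so equals
$V^2\gamma_0$ in $H^4(\Gamma;W_3)$ for some $\gamma_0\in H^{4,24}(\Gamma)$. By
\eqref{eq:4e}, $\gamma_0|_Q\ne0$. By \eqref{eq:centre}, the image of $\gamma_0$ in
$H^{4,24}(Z)$ is non-zero. That group has basis $z_1^4$, $z_0^2z_1z_2$, and the
image is a $d_2$-cycle in the second spectral sequence of \eqref{eq:CE}. Since
$d_2(z_0^2z_1z_2)=z_0^2(x_1x_2z_2+x_2x_3z_1)\neq0$, the image is $z_1^4$.
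\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:algprod}]
The ghost component
\[
(r_0,r_1,r_2)\longmapsto r_0^4+2r_1^2+4r_2
\]
is a natural ring map $W_3(R)\to R$. Because $2\in I$, it sends vectors with
entries in $I$ into $I^3$. It therefore induces a map of cosimplicial rings
$W_3(C/I)\to C/I^3$. This map sends $V^2r$ to $4r$, and mod $I$ it is $r_0^4$.

Map $\Gamma$ to $P$ by $x\mapsto t_1^4$ and $z\mapsto t_2^4$. Let $\vartheta_5$
and $\vartheta_6$ be the images of $\beta x_0$ and $\beta y_0$ in $H^2(C/I^3)$,
and let $\gamma$ be the image of $\gamma_0$ in $H^{4,192}(C/I)$.
Lemma~\ref{thm:Witt} gives $\vartheta_5\vartheta_6=4\gamma$. Mod $I$ we have
$\vartheta_5=[t_1^{16}]^2$ and $\vartheta_6=[t_1^{32}]^2$, and $\iota$ sends these
to $h_5^2$ and $h_6^2$.

The composite $\Gamma\to P\subset\A_*\to B$ kills $x$ and sends $z$ to
$\zeta_2^8$. It factors through $Z$ and takes $z_1$ to $a_4$. Hence
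\begin{equation}\label{eq:g4}
\iota(\gamma)\longmapsto a_4^4\in H^4(B).
\end{equation}
This is non-zero by Proposition~\ref{thm:B}. So $\iota(\gamma)$ is the non-zero
element $g_4$ of $\Ext^{4,192}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:nonzero}]
By \eqref{eq:g4}, the ring map $\Ext^{*,*}\to H^*(B)$ sends $h_0^3g_4$ to
$q_1^3a_4^4$, which is non-zero by Proposition~\ref{thm:B}. It sends $h_1$ to zero.
\end{proof}

\section{Proof of Proposition~\ref{thm:square}}\label{se:square}

\begin{proof}[Proof of part \textup{(1)}]
Lift the element of \eqref{eq:theta5} to $\theta\in\pi_{62,2}\Sp$. Then $2\theta$
is killed by a power of $\lambda$. The kernel of $\lambda$ on $\pi_{62,a}\Sp$ is
$\delta(\Ext^{a-2,a+61})$, which is zero for $a\le2$. Hence
$\lambda\two\theta=2\theta=0$, and $\two\theta$ lies in $\delta(\Ext^{1,64})$. It
is non-zero, since it reduces to $h_0h_5^2$. So $\two\theta=\delta(h_6)$.
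\end{proof}

For part (2) we recall the cup-one square. For a synthetic spectrum $X$, put
$D_2^1X=S^1_+\wedge_{\Sigma_2}(X\otimes X)$. This is the cofibre of the self-map
$1-\mathrm{twist}$ of $X\otimes X$. Take $T=\Sp^{62,2}=\Sigma^{-2}\nu S^{64}$.
The twist of $T\otimes T$ is the identity, so we may fix a splitting
\[
\sigma\colon\Sigma T\otimes T=\Sp^{125,3}\longrightarrow D_2^1T
\]
of the top cell. Given a non-unital $E_\infty$ ring $R$ and a map
$f\colon T\to R$, let $f^{*}$ be the composite
\[
\Sp^{125,3}\xrightarrow{\ \sigma\ }D_2^1T\xrightarrow{\ D_2^1f\ }D_2^1R
\longrightarrow R .
\]
This construction is natural in $R$. The natural map
$\Sigma D_2^1T\to D_2^1\Sigma T$ is, up to sign, the collapse onto the top cell
followed by the inclusion of the bottom cell. This gives the usual rule:

\begin{note}\label{eq:cup1}
If $f\colon T\to\Omega R$ is adjoint to $x\colon\Sigma T\to R$, then $f^*$ is
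adjoint to $\pm x^2$.
\end{note}

\begin{proof}[Proof of part \textup{(2)}]
The fibre $J=\Sp^{0,-1}$ of $\Sp\to\Sp/\lambda$ is a non-unital $E_\infty$ ring.
The map $\Omega(\Sp/\lambda)\to J$, which induces $\delta$, is a map of such
rings. Apply \eqref{eq:cup1} to $h_6\colon\Sigma T\to\Sp/\lambda$. By naturality
and part (1), $\pm\delta(h_6^2)$ is the cup-one square of the composite
\[
T\xrightarrow{\ \theta\ }\Sp\xrightarrow{\ \two\ }J .
\]
It therefore factors as
\[
\Sp^{125,3}\longrightarrow D_2^1\Sp=\Sp\vee\Sp^{1,-1}\longrightarrow J .
\]
On the summand $\Sp$, the second map is the square of $\two$ in the ring $J$,
namely $\lambda\two^{\,2}$. On the other summand it is some $c\in\pi_{1,0}\Sp$.
Thus
\[
\pm\delta(h_6^2)=\lambda\two^{\,2}u+cu',\qquad
u\in\pi_{125,3}\Sp,\quad u'\in\pi_{124,4}\Sp .
\]
The class $c$ is divisible by $\lambda$, because $\Ext^{0,1}=0$. By
\eqref{eq:Ext}(a) we have $\Ext^{3,128}=\Ext^{4,129}=0$, so $u$ is divisible by
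$\lambda^2$. Likewise $\Ext^{4,128}=\Ext^{5,129}=0$, so $u'$ is divisible by
$\lambda^2$. Hence $\delta(h_6^2)$ is divisible by $\lambda^3$, and $h_6^2$ lifts
to $\Sp/\lambda^4$ by \eqref{eq:syn}(b).
\end{proof}

This was the last result needed for Theorem~\ref{thm:main}.

\end{document}
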